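\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\eqd}{\stackrel{d}{=}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Lamperti-type laws and Poisson--Dirichlet means:\\ mixture representations for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James [\textit{Ann. Appl. Probab.} \textbf{20} (2010) 1303--1340] wrote the densities of the Lamperti-type variables $X_{\alpha,\theta}$, and of the related occupation times, as single integrals of nonnegative functions when $0<\theta\le1-\alpha$. We obtain such a representation for every $\theta>-\alpha$, and for the mean of a $\operatorname{PD}(\alpha,\theta)$ random measure with an arbitrary base measure. Specifically, (i) every such mean is a $\operatorname{Beta}(\theta+\alpha,1)$ mixture of explicit probability densities that do not depend on $\theta$. This includes Dirichlet means of every order. (ii) The variable $X_{\alpha,\theta}$ is an elementary function of two angles of a random triangle, whose joint density is also elementary. (iii) For the skew Bessel bridge of dimension $2-2\alpha$, we prove that the density of the time spent positive is U-shaped if $\alpha<1/2$ and strictly unimodal if $\alpha>1/2$, whatever the skewness.
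\end{abstract}

\section{Introduction}\label{sec1}

Fix $0<\alpha<1$, and let $S_\alpha$ be the positive stable variable with $\E[e^{-tS_\alpha}]=e^{-t^\alpha}$. For $\theta>-\alpha$, take an independent variable $S_{\alpha,\theta}$ whose law is that of $S_\alpha$ reweighted by $t^{-\theta}$. James \cite{James} called the ratios
\[
X_{\alpha,\theta}=\frac{S_\alpha}{S_{\alpha,\theta}}
\]
Lamperti-type variables, after the paper \cite{Lamperti} in which the density for $\theta=0$ was found. Their laws determine those of the times spent positive by generalized Bessel bridges. The Bessel bridge itself corresponds to $\theta=\alpha$.

The central density results of \cite{James} are Propositions 2.5, 2.6 and 5.3 of that paper. They give closed forms for $\theta\in\{0,1\}$, and a single integral of a nonnegative function for $0<\theta\le1-\alpha$. Other positive values of $\theta$ are reached there by randomly weighted sums of independent pieces, whose number grows with $\theta$. Negative $\theta$, and the Bessel bridge with $\alpha>1/2$, lie outside the range of the integral formula.

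We remove the restriction. For $0<u<\pi$, put
\begin{equation}\label{gj}
g(u)=\frac{(\sin\alpha u)^{1/\alpha}}{\sin u},\qquad
j(u)=\frac{\sin(\alpha u)\sin((1-\alpha)u)}{\sin u}.
\end{equation}
We show that, for all $\theta>-\alpha$,
\begin{equation}\label{angles}
X_{\alpha,\theta}\eqd\frac{g(U)}{g(V)},
\end{equation}
where $(U,V)$ has on $D=\{u>0,\,v>0,\,u+v<\pi\}$ the density
\begin{equation}\label{w}
w_{\alpha,\theta}(u,v)=\frac{\theta+\alpha}{\pi}\left(\frac{g(u)}{g(u+v)}\right)^{\theta}\frac{j(u)+j(v)}{\sin^2(\alpha(u+v))}.
\end{equation}
This comes from the two-point case of a general result. For any base measure for which it exists, the mean of a $\operatorname{PD}(\alpha,\theta)$ random measure is a $\operatorname{Beta}(\theta+\alpha,1)$ mixture of laws that are free of $\theta$.

Several formulas for these densities are known. Cifarelli and Regazzini \cite{CR} treated $\alpha=0$. James, Lijoi and Pr\"unster \cite{JLP} treated $\alpha>0$, $\theta\ge0$, and Yano \cite{Yano} treated the Bessel bridge. Dolera and Favaro \cite[Appendix A]{DF} recently gave one inversion formula for all $\theta>0$. Apart from special values of $\theta$, these are Abel-type inversions of a Cauchy--Stieltjes transform. Their integrands change sign in general, so they are not mixture representations. For $X_{\alpha,\theta}$ one can also integrate products of stable densities, as in \cite{Sibisi}, or combine the representations of Kanter \cite{Kanter} and Devroye \cite{Devroye}, which gives the density as a positive double integral. We know of no earlier mixture formula of the present kind for a general base measure.

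Our method borrows two ideas. One is to invert a transform along a curve on which a phase is constant, as in the Zolotarev--Kanter formula for stable laws \cite{Zolotarev,Kanter}. The other is the subordination function of Belinschi and Bercovici \cite{BB04,BB05} for free convolution powers, which turns out to parametrize that curve.

\subsection{Outline}

Section \ref{sec2} deals with a general base measure. We first derive some identities and a sign inequality, and then prove the main result, Proposition \ref{main}. Section \ref{sec3} solves the two-point case by trigonometry, which gives (\ref{angles}) and the density of $X_{\alpha,\theta}$. Section \ref{sec4} transfers these results to occupation times. It also contains a second, fully elementary formula for the Bessel bridge, from which we determine the shape of its density.

\subsection{Some notation and background}

Write $\Cp$ for the open upper half-plane. Powers and logarithms are principal, and $\beta_{a,b}$ is a beta variable, with $\beta_{a,0}=1$. The Cauchy transform of a probability measure $K$ on $\R$ is $\int(x-t)^{-1}K(dt)$, $x\in\Cp$. It determines $K$, and its modulus is at most $1/\Im x$. An analytic function $G$ on $\Cp$ is such a transform if and only if $\Im G\le0$ and $iyG(iy)\to1$ as $y\to\infty$.

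Let $0\le\alpha<1$ and $\theta>-\alpha$. Let $T$ be a nonconstant real variable with
\begin{equation}\label{moment}
\E|T|^\alpha<\infty\quad(\alpha>0),\qquad \E\log(1+|T|)<\infty\quad(\alpha=0).
\end{equation}
Let $(P_k)$ follow the Poisson--Dirichlet law $\operatorname{PD}(\alpha,\theta)$ of \cite{PY97}, and let $(T_k)$ be i.i.d.\ copies of $T$, independent of $(P_k)$. Condition (\ref{moment}) is necessary and sufficient for the almost sure absolute convergence of the mean
\[
M_{\alpha,\theta}=\sum_kP_kT_k;
\]
see \cite{FT} and \cite[Section 3]{JLP}. For $z\in\Cp$, define
\[
\phi(z)=\bigl(\E[(z-T)^\alpha]\bigr)^{1/\alpha}\quad(\alpha>0),\qquad
\phi(z)=\exp\E[\log(z-T)]\quad(\alpha=0).
\]
We use four known facts.

\medskip\noindent\textbf{(A)} For $\theta>0$ and $z\in\Cp$,
\begin{equation}\label{MK}
\E[(z-M_{\alpha,\theta})^{-\theta}]=\phi(z)^{-\theta}.
\end{equation}
See \cite{CR,VYT} and \cite[(6) and (15)]{JLP}. The identity is usually stated for $T$ of one sign, and the general case follows by shifting and truncating. Taking $\theta=1$ shows that $1/\phi$ is the Cauchy transform of the nondegenerate law $\nu$ of $M_{\alpha,1}$. Hence $\Im\phi(z)>\Im z$, and $\phi(z)/z\to1$ as $z\to\infty$ nontangentially.

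\medskip\noindent\textbf{(B)} For $\alpha>0$, the law $\operatorname{PD}(\alpha,\theta)$ is obtained from the normalized jumps of a stable subordinator with total mass $S_\alpha$ by the change of measure $\Gamma(\theta+1)S_\alpha^{-\theta}/\Gamma(\theta/\alpha+1)$; see \cite{PY97}.

\medskip\noindent\textbf{(C)} For $0<\lambda<1$ and $x\in\Cp$, the equation
\begin{equation}\label{fix}
z=x+\lambda\phi(z),\qquad z\in\Cp,
\end{equation}
has a unique solution $z_\lambda(x)$. The function $z_\lambda$ is analytic on $\Cp$ and extends continuously to a map of $\Cp\cup\R$ into itself. Indeed $z_\lambda(x)=\omega_t(tx)$, where $t=1/(1-\lambda)$ and $\omega_t$ is the subordination function of the free convolution power $\nu^{\boxplus t}$; see \cite{BB04,BB05} and \cite[Sections 2 and 3]{Huang}.

\medskip\noindent\textbf{(D)} Let $0<\alpha<1$, $0<p<1$, $q=1-p$ and $c=(p/q)^{1/\alpha}$. When $T$ is Bernoulli$(p)$, we write $P_{\alpha,\theta}(p)$ for $M_{\alpha,\theta}$. It has the law of the time spent positive on $[0,1]$ by a $p$-skewed process with $\operatorname{PD}(\alpha,\theta)$ excursion lengths. By \cite[Proposition 5.1]{James}, the densities satisfy
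\begin{equation}\label{transfer}
f_{P_{\alpha,\theta}(p)}(y)=\frac{(1-y)^\theta}{q^{\theta/\alpha}}\,\frac{xf_{X_{\alpha,\theta}}(x)}{y(1-y)},
\qquad x=\frac{y}{c(1-y)},\quad 0<y<1.
\end{equation}

\section{Distributional results for $M_{\alpha,\theta}$}\label{sec2}

Let $0<\lambda<1$ and $\Im x\ge0$. Call $(\lambda,x)$ \emph{admissible} if (\ref{fix}) has a solution $z\in\Cp$. By (C), this is automatic when $\Im x>0$. Given a solution, put
\[
\zeta=z-x=\lambda\phi(z),\qquad s=x-T,\qquad R=\frac{z-T}{\zeta}=1+\frac s\zeta,
\]
\[
a=\E[R^{\alpha-1}],\qquad b=\E[sR^{\alpha-1}],\qquad B=\E\left[\frac{R^\alpha-1}{s}\right].
\]
Quotients by $s$ are defined by continuity at $s=0$. Both $z-T$ and $\zeta$ lie in $\Cp$, so $R\notin(-\infty,0]$ and $R^r=(z-T)^r\zeta^{-r}$ for real $r$.

We have $|R|\ge\Im z/|\zeta|$ and $s=\zeta(R-1)$. Moreover, $(R^\alpha-1)/(R-1)$ is bounded on the slit plane. Together with (\ref{moment}), these bounds show that the three expectations exist and may be differentiated in $x$ and $\zeta$ under the expectation sign. They also give
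\begin{equation}\label{Bbound}
|B|\le\mathrm{const}/|\zeta|.
\end{equation}

\subsection{Identities}

\begin{prop}\label{ident}
At an admissible pair, $\Im b>0$ and the solution of (\ref{fix}) is unique, equal to $z_\lambda(x)$. The admissible pairs form a relatively open set, on which $z_\lambda(x)$ is smooth. Set
\[
\eta=\eta_\lambda(x)=a/b,\qquad G_\lambda(x)=\lambda^{-\alpha}\eta-B.
\]
Then:
\begin{itemize}
\item[(i)] $a+b/\zeta=\lambda^{-\alpha}$ and $\zeta\phi'(z)/\phi(z)=\lambda^\alpha a$.
\item[(ii)] $\partial_\lambda z=\zeta^2/(\lambda^{1+\alpha}b)$, \ $\partial_x\log\zeta=\eta$, \ and \ $\partial_\lambda(\lambda^\alpha B)=-\alpha\lambda^{\alpha-1}G_\lambda(x)$.
\item[(iii)] $\Im G_\lambda(x)\le0$. If $x$ is real, then $-\pi^{-1}\Im G_\lambda(x)$ equals
\begin{equation}\label{kappa}
\kappa_\lambda(x):=\frac1\pi\,\E\left[\frac{\Im(R^{\alpha-1})}{s}\,|1-\eta s|^2\right],
\end{equation}
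and the variable inside this expectation is nonnegative.
\end{itemize}
\end{prop}

\begin{proof}
Let $\beta=\beta_{1-\alpha,\alpha}$ be independent of $T$, and put $d=\zeta/\beta\in\Cp$. Write $\E_\beta$ for integration in $\beta$ alone. Euler's integral gives $\E_\beta[(1+\beta\xi)^{-1}]=(1+\xi)^{\alpha-1}$ for $\xi\notin(-\infty,-1]$. Therefore
\begin{equation}\label{euler}
\frac{1-R^{\alpha-1}}{s}=\E_\beta\frac1{s+d},\qquad
R^{\alpha-1}=\E_\beta\frac d{s+d},\qquad
sR^{\alpha-1}=\E_\beta\frac{sd}{s+d}.
\end{equation}
The imaginary part of $sd/(s+d)$ is $(|s|^2\Im d+|d|^2\Im s)/|s+d|^2$, which is positive unless $s=0$. Since $T$ is not constant, $\Im b>0$.

Equation (\ref{fix}) gives $\E[R^\alpha]=\lambda^{-\alpha}$, which is trivially true when $\alpha=0$. As $R^\alpha=R^{\alpha-1}(1+s/\zeta)$, this is the first identity of (i). The second follows by differentiating the definition of $\phi$. Together they give
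\[
1-\lambda\phi'(z)=1-\lambda^\alpha a=\lambda^\alpha b/\zeta\ne0.
\]
The implicit function theorem now gives openness and a smooth local solution. By uniqueness in (C), this local solution agrees with $z_\lambda$ at nearby points of $\Cp$, and hence at $x$ by continuity.

Differentiating (\ref{fix}) gives $\partial_\lambda z=\phi/(1-\lambda\phi')$ and $\partial_x\zeta=\lambda\phi'/(1-\lambda\phi')$. These are the first two identities of (ii). For the third, note that
\[
\partial_\lambda B=-\alpha a\,\zeta^{-2}\partial_\lambda z=-\alpha\lambda^{-1-\alpha}\eta.
\]

For (iii), observe that $B=\E[(R^{\alpha-1}-1)/s]+a/\zeta$, while $\lambda^{-\alpha}\eta=a\eta+a/\zeta$ by (i). Subtract, and add the vanishing term $\bar\eta(a-b\eta)$. By (\ref{euler}),
\[
G_\lambda(x)=\E\left[\frac{1-R^{\alpha-1}}s\right]+a\eta+\bar\eta(a-b\eta)
=\E\,\E_\beta\left[\frac{1+2d\Re\eta-sd|\eta|^2}{s+d}\right].
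\]
For any complex $s,d,\eta$ with $s+d\neq0$,
\[
\Im\frac{1+2d\Re\eta-sd|\eta|^2}{s+d}
=-\frac{|1+\eta d|^2\Im s+|1-\eta s|^2\Im d}{|s+d|^2}.
\]
Indeed, after multiplication by $|s+d|^2$, both sides equal
\[
-\Im s-\Im d+2\Re\eta\,\Im(d\bar s)-|\eta|^2(|s|^2\Im d+|d|^2\Im s).
\]
Thus $\Im G_\lambda(x)\le0$. When $x$ is real, $\Im s=0$, and the first formula in (\ref{euler}) gives $\E_\beta[\Im d/|s+d|^2]=\Im(R^{\alpha-1})/s$. This proves (\ref{kappa}).
\end{proof}

For real $x$ with $(\lambda,x)$ not admissible, set $\kappa_\lambda(x)=0$. For every $x\in\Cp\cup\R$, write $\zeta_\lambda(x)=z_\lambda(x)-x$.

\begin{prop}\label{kernel}
For each $0<\lambda<1$, the function $\kappa_\lambda$ is a probability density on $\R$, with Cauchy transform $G_\lambda$. Furthermore,
\begin{equation}\label{etaG}
\eta_\lambda(x)=\lambda^\alpha G_\lambda(x)+\alpha\int_\lambda^1r^{\alpha-1}G_r(x)\,dr,\qquad x\in\Cp,
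\end{equation}
and $\eta_\lambda$ is the Cauchy transform of a probability measure $C_\lambda$ satisfying
\begin{equation}\label{Ctail}
C_\lambda((x,\infty))=\frac1\pi\arg\zeta_\lambda(x),\qquad x\in\R.
\end{equation}
\end{prop}

\begin{proof}
Taking imaginary parts in (\ref{fix}) gives
\begin{equation}\label{Imz}
(1-\lambda)\Im z_\lambda(x)\ge\Im x.
\end{equation}
Let $x=iy$ and $y\to\infty$. As $z_\lambda$ is an analytic self-map of $\Cp$, the ratio $z/x$ has a finite nonnegative limit, which is positive by (\ref{Imz}). So $z\to\infty$ nontangentially, and (\ref{fix}) shows that the limit is $1/(1-\lambda)$. Hence $\zeta/x\to\lambda/(1-\lambda)$ and $R\to1/\lambda$. Bounded convergence gives $a\to\lambda^{1-\alpha}$ and
\[
xB=\frac x\zeta\,\E\left[\frac{R^\alpha-1}{R-1}\right]\to\lambda^{-\alpha}-1.
\]
Also $b/x=(\zeta/x)(\lambda^{-\alpha}-a)\to\lambda^{1-\alpha}$, so $x\eta\to1$ and $xG_\lambda(x)\to1$. By Proposition \ref{ident}(iii), $G_\lambda$ is therefore the Cauchy transform of a probability measure $K_\lambda$. This measure is weakly continuous in $\lambda$, because $G_\lambda(x)$ is continuous in $\lambda$.

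Now fix $x\in\Cp$ and let $\lambda\uparrow1$. Then $|\zeta|\to\infty$ by (\ref{Imz}), so $B\to0$ by (\ref{Bbound}). Integrating the last identity of Proposition \ref{ident}(ii) gives $\lambda^\alpha B=\alpha\int_\lambda^1r^{\alpha-1}G_r\,dr$, which is (\ref{etaG}). Thus $\eta_\lambda$ is the Cauchy transform of the probability measure
\begin{equation}\label{CK}
C_\lambda=\lambda^\alpha K_\lambda+\alpha\int_\lambda^1r^{\alpha-1}K_r\,dr.
\end{equation}

Next we show that $\zeta_\lambda$ has no real zero. Suppose that $\zeta_\lambda(x_0)=0$, and put $z_n=z_\lambda(x_0+i/n)$. Then $z_n\to x_0$, $\phi(z_n)\to0$ and $\Im\phi(z_n)\le\Im z_n/\lambda$. For $\xi=x_0+i\varepsilon$, the Schwarz--Pick inequality reads
\[
\frac{|\phi(\xi)-\phi(z_n)|^2}{\Im\phi(\xi)\,\Im\phi(z_n)}\le\frac{|\xi-z_n|^2}{\Im\xi\,\Im z_n}.
\]
In the limit it gives $|\phi(\xi)|\le|\phi(\xi)|^2/\Im\phi(\xi)\le\varepsilon/\lambda$. But $|\phi(\xi)|/\varepsilon\to\infty$ as $\varepsilon\downarrow0$, since $T$ is not constant. For $\alpha>0$ this follows from $|\phi(\xi)|^\alpha\ge\cos(\pi\alpha/2)\E|x_0-T|^\alpha$. For $\alpha=0$ it follows by monotone convergence from $\log(|\phi(\xi)|/\varepsilon)=\E\log|i+(x_0-T)/\varepsilon|$. This is a contradiction.

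Consequently $\arg\zeta_\lambda$ is a continuous map of $\Cp\cup\R$ into $[0,\pi]$. Since $\eta_\lambda=\partial_x\log\zeta_\lambda$, Stieltjes inversion shows that $C_\lambda$ has no atoms and that
\[
\pi C_\lambda((x_1,x_2))=\arg\zeta_\lambda(x_1)-\arg\zeta_\lambda(x_2),\qquad x_1<x_2.
\]
As the total mass is one, (\ref{Ctail}) follows. In particular, $C_\lambda$ is carried by the open set where $0<\arg\zeta_\lambda<\pi$, which is the set of real $x$ with $(\lambda,x)$ admissible. By (\ref{CK}), this set also carries $K_\lambda$. The function $G_\lambda$ extends continuously to it, so a second use of Stieltjes inversion gives $K_\lambda(dx)=\kappa_\lambda(x)\,dx$.
\end{proof}

\subsection{Densities and mixture representations}

The following is our main result.

\begin{prop}\label{main}
Let $0\le\alpha<1$, let $T$ be nonconstant and satisfy (\ref{moment}), and let $\kappa_\lambda$ be the probability densities (\ref{kappa}). For every $\theta>-\alpha$, the mean $M_{\alpha,\theta}$ has density
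\begin{equation}\label{mix}
f_{M_{\alpha,\theta}}(x)=(\theta+\alpha)\int_0^1\lambda^{\theta+\alpha-1}\kappa_\lambda(x)\,d\lambda.
\end{equation}
That is, its law is obtained by drawing $\lambda=\beta_{\theta+\alpha,1}$ and then sampling from $\kappa_\lambda$. In addition:
\begin{itemize}
\item[(i)] For $\theta>0$,
\[
\mathbb P(M_{\alpha,\theta}>x)=\frac\theta\pi\int_0^1\lambda^{\theta-1}\arg\zeta_\lambda(x)\,d\lambda.
\]
\item[(ii)] For every Borel set $A$, the function $\theta\mapsto\mathbb P(M_{\alpha,\theta}\in A)/(\theta+\alpha)$ is completely monotone on $(-\alpha,\infty)$.
\item[(iii)] Any probability kernel that represents the laws of $M_{\alpha,\theta}$ as in (\ref{mix}) for all $\theta$ equals $\kappa_\lambda(x)\,dx$ for almost every $\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $x\in\Cp$ and write $M=M_{\alpha,\theta}$. We first show that, for $\theta>0$,
\begin{equation}\label{step}
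\E\left[\frac1{x-M}\right]=\theta\int_0^1\lambda^{\theta-1}\eta_\lambda(x)\,d\lambda.
\end{equation}
Assume for the moment that $T$ is bounded, so that $M$ is bounded too. With $z=z_\lambda(x)$ and $\zeta=z-x$, set
\[
J(\lambda)=\E\left[\frac1{x-M}\left(\frac{\zeta}{z-M}\right)^\theta\right].
\]
The implicit function theorem at $\lambda=0$, together with uniqueness in (C), shows that $\zeta\to0$ as $\lambda\downarrow0$. Hence $J(0+)=0$. As $\lambda\uparrow1$ we have $|\zeta|\to\infty$, so $\zeta/(z-M)\to1$ uniformly, and $J(1-)=\E[(x-M)^{-1}]$.

Differentiating (\ref{MK}) gives $\E[(z-M)^{-\theta-1}]=\phi(z)^{-\theta}\phi'(z)/\phi(z)$. Since $z-M-\zeta=x-M$, Proposition \ref{ident} yields
\[
J'(\lambda)=\theta\zeta^{\theta-1}\,\partial_\lambda z\;\E[(z-M)^{-\theta-1}]
=\theta\lambda^\theta\,\frac{\partial_\lambda z}{\zeta^2}\,\lambda^\alpha a
=\theta\lambda^{\theta-1}\eta_\lambda(x).
\]
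This proves (\ref{step}) for bounded $T$.

In general, replace $T$ by $\max(-n,\min(T,n))$ and let $n\to\infty$. The truncated means converge almost surely to $M$, and the corresponding functions $\phi$ converge locally uniformly. By Hurwitz's theorem, the roots of (\ref{fix}) converge for each $\lambda$. Then $a$ converges by bounded convergence, and so do $b=\zeta(\lambda^{-\alpha}-a)$ and $\eta$. Since $|\eta|\le1/\Im x$, identity (\ref{step}) passes to the limit.

Insert (\ref{etaG}) into (\ref{step}) and apply Fubini's theorem. For $\theta>0$ this gives
\begin{equation}\label{cauchymix}
\E\left[\frac1{x-M_{\alpha,\theta}}\right]=(\theta+\alpha)\int_0^1\lambda^{\theta+\alpha-1}G_\lambda(x)\,d\lambda.
\end{equation}
If $\alpha=0$, this is the whole range. If $\alpha>0$, the left-hand side is analytic in $\Re\theta>-\alpha$ by (B). So is the right-hand side, since $|G_\lambda(x)|\le1/\Im x$. Hence (\ref{cauchymix}) holds for all $\theta>-\alpha$. Uniqueness of Cauchy transforms now gives (\ref{mix}).

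In the same way, (\ref{step}) and (\ref{Ctail}) give (i). After the substitution $\lambda=e^{-t}$, the function in (ii) is the Laplace transform, at $\theta+\alpha$, of a bounded nonnegative function of $t$. This proves (ii). Statement (iii) follows from uniqueness of Laplace transforms, applied to half-lines $A$ with rational endpoints.
\end{proof}

\begin{example}[Dirichlet means]
Let $\alpha=0$ and $F(z)=1/\E[(z-T)^{-1}]$. Then $B=0$ and $\eta=1/(F(z)-\zeta)$, so at admissible pairs
\[
\kappa_\lambda(x)=\frac{\Im F(z)-\Im z}{\pi|F(z)-z+x|^2},\qquad z=z_\lambda(x).
\]
If $T$ is standard Cauchy, then $F(z)=\phi(z)=z+i$, and every $\kappa_\lambda$ is the Cauchy density. This recovers the classical invariance of that law under Dirichlet averaging.
\end{example}

\begin{rem}
Proposition \ref{main} does not come from a mixture representation of $\operatorname{PD}(\alpha,\theta)$ itself, because none of this form exists. The probability that $n$ draws from $(P_k)$ select distinct indices is $\prod_{k=1}^{n-1}(\theta+k\alpha)/(\theta+k)$. After division by $\theta+\alpha$, its logarithmic derivative in $\theta$ is
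\[
\sum_{k=2}^{n-1}\frac1{\theta+k\alpha}-\sum_{k=1}^{n-1}\frac1{\theta+k}.
\]
This is positive for large $n$, so the analogue of (ii) fails.
\end{rem}

\section{Explicit results for $X_{\alpha,\theta}$}\label{sec3}

From now on $0<\alpha<1$. With $g$ and $j$ as in (\ref{gj}), put
\[
\ell(u)=\frac{g'(u)}{g(u)}=\cot\alpha u-\cot u=\frac{j(u)}{\sin^2\alpha u}>0.
\]
Thus $g$ is an increasing bijection of $(0,\pi)$ onto $(0,\infty)$. For $x>0$, the curve $g(u)/g(v)=x$ in $D$ is the graph
\[
v=v_x(u)=g^{-1}(g(u)/x),\qquad 0<u<u_x.
\]
Its endpoint solves $g(u_x)=xg(\pi-u_x)$, that is, $u_x=\alpha^{-1}\arg(1+x^\alpha e^{i\pi\alpha})$.

\begin{prop}\label{lamperti}
For every $\theta>-\alpha$, the function $w_{\alpha,\theta}$ in (\ref{w}) is a probability density on $D$, and (\ref{angles}) holds. The density of $X_{\alpha,\theta}$ is
\begin{equation}\label{fX}
f_{X_{\alpha,\theta}}(x)=\frac1x\int_0^{u_x}\frac{w_{\alpha,\theta}(u,v_x(u))}{\ell(v_x(u))}\,du,\qquad x>0,
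\end{equation}
and the integrand is strictly positive.
\end{prop}

\begin{proof}
We apply Proposition \ref{main} with $T$ Bernoulli$(p)$, at a point $y\in(0,1)$. For $\zeta\in\Cp$ and $z=y+\zeta$, the variable $R$ takes the values
\[
R_0=\frac z\zeta=|R_0|e^{-iv},\qquad R_1=\frac{z-1}\zeta=|R_1|e^{iu},
\]
with probabilities $q$ and $p$. Here $u,v>0$ and $u+v=\arg(z-1)-\arg z<\pi$. The identity $(1-y)R_0+yR_1=1$ is equivalent to
\begin{equation}\label{sine1}
(1-y)|R_0|=\frac{\sin u}{\sin(u+v)},\qquad y|R_1|=\frac{\sin v}{\sin(u+v)}.
\end{equation}
Conversely, each $(u,v)\in D$ determines $R_0$ and $R_1$ through (\ref{sine1}), and comes from exactly one $\zeta=y/(R_0-1)\in\Cp$.

For $\lambda>0$, the equation $\zeta=\lambda\phi(z)$ is equivalent to $qR_0^\alpha+pR_1^\alpha=\lambda^{-\alpha}$. This in turn is equivalent to
\begin{equation}\label{sine2}
q\lambda^\alpha|R_0|^\alpha=\frac{\sin\alpha u}{\sin\alpha(u+v)},\qquad
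p\lambda^\alpha|R_1|^\alpha=\frac{\sin\alpha v}{\sin\alpha(u+v)}.
\end{equation}
Eliminating $|R_0|$ and $|R_1|$, we find that (\ref{fix}) holds at $y$ exactly when
\begin{equation}\label{curve}
\frac{g(u)}{g(v)}=x:=\frac y{c(1-y)}\qquad\text{and}\qquad
\lambda=\frac{1-y}{q^{1/\alpha}}\,\frac{g(u)}{g(u+v)}.
\end{equation}
Such a $\lambda$ is less than one, since $\Im\zeta=\Im z<\Im\phi(z)$. By uniqueness of the root, (\ref{curve}) defines a smooth bijection from $u\in(0,u_x)$ onto the set of $\lambda$ for which $(\lambda,y)$ is admissible.

Put
\[
k=k(u,v)=\frac{\sin\alpha u\,\sin\alpha v}{\sin\alpha(u+v)}.
\]
Since $B=q(R_0^\alpha-1)/y-p(R_1^\alpha-1)/(1-y)$, equation (\ref{sine2}) gives
\[
\lambda^\alpha\Im B=-\frac k{y(1-y)}.
\]
By Proposition \ref{ident}(ii) and (iii), along the curve we then have
\[
\lambda^{\alpha-1}\kappa_\lambda(y)=-\frac1{\pi\alpha y(1-y)}\,\frac{dk}{d\lambda}.
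\]
Also $dv/du=\ell(u)/\ell(v)$ along the curve, so that
\[
\frac{dk}{du}=\alpha\,\frac{\sin^2\alpha v+\sin^2(\alpha u)\,\ell(u)/\ell(v)}{\sin^2\alpha(u+v)}
=\frac{\alpha\,(j(u)+j(v))}{\ell(v)\sin^2\alpha(u+v)}>0.
\]
Changing variables from $\lambda$ to $u$ in (\ref{mix}) gives
\begin{equation}\label{fP}
f_{P_{\alpha,\theta}(p)}(y)=\frac{\theta+\alpha}{\pi\alpha y(1-y)}\int_0^{u_x}\lambda^\theta\,\frac{dk}{du}\,du.
\end{equation}
By (\ref{transfer}) and (\ref{curve}), this is equivalent to (\ref{fX}).

Finally, $|\partial v_x(u)/\partial x|=1/(x\ell(v))$. Integrating (\ref{fX}) against a measurable $h\ge0$ therefore gives
\[
\E[h(X_{\alpha,\theta})]=\iint_Dh\bigl(g(u)/g(v)\bigr)\,w_{\alpha,\theta}(u,v)\,du\,dv,
\]
which proves the remaining assertions.
\end{proof}

\begin{example}
For $\theta=0$, the integrand in (\ref{fP}) is a derivative. We obtain
\[
f_{X_{\alpha,0}}(x)=\frac{k(u_x,\pi-u_x)}{\pi x}=\frac{\sin\pi\alpha}{\pi}\,\frac{x^{\alpha-1}}{1+2x^\alpha\cos\pi\alpha+x^{2\alpha}},
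\]
which is Lamperti's formula. For $\alpha=1/2$, we have $g(u)=j(u)=\frac12\tan(u/2)$. In the coordinates $x=g(u)/g(v)$ and $t=4g(u)g(v)\in(0,1)$, the density (\ref{w}) becomes
\[
\frac{2\theta+1}{2\pi}\,t^{-1/2}(1-t)^\theta\,\frac{x^{\theta-1/2}}{(1+x)^{\theta+1}}.
\]
This has total mass one, and its $x$-marginal is the known beta-prime law of $X_{1/2,\theta}$.
\end{example}

\begin{rem}
The only nonelementary ingredient of (\ref{fX}) is the inverse of the fixed increasing function $g$. It does not occur in (\ref{angles}) or (\ref{w}). By \cite[Section 3]{James}, the Laplace transform of $X_{\alpha,\theta}$ is a generalized Mittag--Leffler function. So (\ref{fX}) also gives a positive formula for the spectral densities of those functions, for all $\theta>-\alpha$.
\end{rem}

\section{Occupation times of generalized Bessel bridges}\label{sec4}

\begin{prop}\label{occ}
Let $\theta>-\alpha$ and $0<p<1$. Then $P_{\alpha,\theta}(p)$ has density
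\[
\frac{(1-y)^{\theta-1}}{q^{\theta/\alpha}\,y}\int_0^{u_x}\frac{w_{\alpha,\theta}(u,v_x(u))}{\ell(v_x(u))}\,du,\qquad x=\frac y{c(1-y)},\quad0<y<1.
\]
Moreover,
\[
P_{\alpha,\theta}(p)\eqd\frac{p^{1/\alpha}g(U)}{p^{1/\alpha}g(U)+q^{1/\alpha}g(V)},
\]
where $(U,V)$ now has on $D$ the density
\[
\frac{\theta+\alpha}\pi\left(\frac{g(u)g(v)}{g(u+v)\,[p^{1/\alpha}g(u)+q^{1/\alpha}g(v)]}\right)^\theta\frac{j(u)+j(v)}{\sin^2\alpha(u+v)}.
\]
\end{prop}

\begin{proof}
The first formula is (\ref{fP}). By (\ref{transfer}), the law of $P_{\alpha,\theta}(p)$ is that of $Y=cX_{\alpha,\theta}/(1+cX_{\alpha,\theta})$ reweighted by $q^{-\theta/\alpha}(1-Y)^\theta$. Substituting (\ref{angles}) gives the second assertion.
\end{proof}

\subsection{The Bessel bridge}

Let $f$ denote the density of $P_{\alpha,\alpha}(p)$, the time spent positive by the $p$-skewed Bessel bridge of dimension $2-2\alpha$. For $\alpha=1/2$, the classical formula is
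\begin{equation}\label{half}
f(y)=\tfrac12pq\,[q^2y+p^2(1-y)]^{-3/2};
\end{equation}
see \cite[Section 5]{James}. Yano and Yano \cite[Theorem 2.1]{YY} proved that $f$ is smooth on $(0,1)$ and that
\begin{equation}\label{ends}
f(y)\sim\mathrm{const}\cdot y^{2\alpha-1}\qquad(y\downarrow0),
\end{equation}
with a positive constant. Exchanging $p$ and $q$ gives the same behavior at $y=1$. For the symmetric bridge, Godr\`eche \cite{Godreche} described a change of shape at $\alpha=1/2$ with reference to a plot. We know of no earlier proof of the global shape.

Proposition \ref{occ} gives a mixture representation of $f$ for every $\alpha$. To study its shape, we use a different formula, which extends (\ref{half}). For $\alpha\ne1/2$, set
\[
L=\frac{1-\alpha}{\alpha\sin\pi\alpha},\qquad
m(r)=\frac{(1-\alpha)\sin2\pi\alpha}{\pi}\,\frac{r^\alpha}{(1+r^\alpha)(1+2r^\alpha\cos2\pi\alpha+r^{2\alpha})}.
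\]
The function $m$ is positive if $\alpha<1/2$ and negative if $\alpha>1/2$. In the latter case let $r_0=e^{i\pi/\alpha}$. This number is not real, and its principal argument is $\pi/\alpha-2\pi$.

\begin{prop}\label{bridge}
Put $W_r(y)=y+cr(1-y)$. For $\alpha\ne1/2$ and $0<y<1$,
\begin{equation}\label{bridgeformula}
f(y)=\frac cp\left\{\int_0^\infty\frac{m(r)\,dr}{W_r(y)^{2-\alpha}}
+\mathbb I_{(\alpha>1/2)}\,L\,\Im\frac{e^{i\pi\alpha}r_0}{W_{r_0}(y)^{2-\alpha}}\right\}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{transfer}), it suffices to show that
\begin{equation}\label{hx}
f_{X_{\alpha,\alpha}}(x)=\int_0^\infty\frac{m(r)\,dr}{(x+r)^{2-\alpha}}
+\mathbb I_{(\alpha>1/2)}\,L\,\Im\frac{e^{i\pi\alpha}r_0}{(x+r_0)^{2-\alpha}}.
\end{equation}
We compare Mellin transforms at $t=\alpha(\sigma-1)$, $0<\sigma<1$. Put
\[
\Gamma_*(t)=\frac{\Gamma(1+t)\Gamma(1-\alpha-t)}{\Gamma(2-\alpha)}.
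\]
From $\E[S_\alpha^t]=\Gamma(1-t/\alpha)/\Gamma(1-t)$ and the reflection formula,
\begin{equation}\label{mellin}
\E[X_{\alpha,\alpha}^t]
=\frac{\Gamma(1-t/\alpha)\Gamma(2+t/\alpha)\Gamma(1+\alpha)}{\Gamma(1-t)\Gamma(1+\alpha+t)}
=\Gamma_*(t)\,L\,\frac{\cos(2\pi\alpha\sigma-\pi\alpha)-\cos\pi\alpha}{2\sin\pi\sigma}.
\end{equation}
For $|\arg r|<\pi$, we have
\[
\int_0^\infty x^t(x+r)^{\alpha-2}\,dx=\Gamma_*(t)\,r^{\alpha\sigma-1}.
\]
Let $\vartheta\in(-\pi,\pi)$ be congruent to $2\pi\alpha$ modulo $2\pi$. Partial fractions give
\[
m(r)=\frac{\alpha L}{2\pi}\left[\Re\frac{e^{-i\pi\alpha}}{1+r^\alpha e^{-i\vartheta}}-\frac{\cos\pi\alpha}{1+r^\alpha}\right].
\]
Since $\int_0^\infty\rho^{\sigma-1}(1+\rho e^{-i\vartheta})^{-1}d\rho=\pi e^{i\vartheta\sigma}/\sin\pi\sigma$, it follows that
\begin{equation}\label{mm}
\int_0^\infty m(r)r^{\alpha\sigma-1}\,dr=L\,\frac{\cos(\vartheta\sigma-\pi\alpha)-\cos\pi\alpha}{2\sin\pi\sigma}.
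\end{equation}
If $\alpha<1/2$, then $\vartheta=2\pi\alpha$, and (\ref{mm}) equals $\E[X_{\alpha,\alpha}^t]/\Gamma_*(t)$. If $\alpha>1/2$, then $\vartheta=2\pi\alpha-2\pi$, and $\E[X_{\alpha,\alpha}^t]/\Gamma_*(t)$ exceeds (\ref{mm}) by
\[
L\sin\bigl(\pi\alpha+\pi\sigma(1-2\alpha)\bigr)=L\,\Im\bigl(e^{i\pi\alpha}r_0^{\alpha\sigma}\bigr).
\]
This is the contribution of the last term in (\ref{hx}). All the integrals converge absolutely, so uniqueness of Mellin transforms proves (\ref{hx}).
\end{proof}

\begin{prop}\label{shape}
For every $0<p<1$, the function $f^{-1/(2-\alpha)}$ on $(0,1)$ is strictly concave if $\alpha<1/2$, affine if $\alpha=1/2$, and strictly convex if $\alpha>1/2$. Consequently:
\begin{itemize}
\item[(i)] If $\alpha<1/2$, then $f$ is strictly log-convex and tends to infinity at both endpoints.
\item[(ii)] If $\alpha>1/2$, then $f$ increases strictly from zero to a unique maximum, and then decreases strictly to zero.
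\end{itemize}
\end{prop}

\begin{proof}
The case $\alpha=1/2$ is (\ref{half}). Otherwise put $\gamma=2-\alpha$ and fix $y$. We have $f(y)>0$ by (\ref{transfer}), because $X_{\alpha,\alpha}$ is a ratio of independent variables with continuous positive densities. Consider the quadratic polynomial
\[
Q(t)=\frac{f''(y)}{\gamma(\gamma+1)}+\frac{2f'(y)}\gamma\,t+f(y)\,t^2,\qquad t\in\R.
\]
Since
\[
(f^{-1/\gamma})''=(\gamma+1)f^{-1/\gamma-2}\left[\frac{(f')^2}{\gamma^2}-\frac{ff''}{\gamma(\gamma+1)}\right],
\]
this second derivative has the sign of the discriminant of $Q$.

Let $\xi_r=(1-cr)/W_r(y)$. The map $r\mapsto\xi_r$ is a nonconstant real M\"obius transformation, and it is bounded on $(0,\infty)$. Differentiating (\ref{bridgeformula}) gives
\[
Q(t)=\frac cp\left\{\int_0^\infty\frac{(\xi_r-t)^2\,m(r)\,dr}{W_r(y)^\gamma}
+\mathbb I_{(\alpha>1/2)}\,L\,\Im\frac{e^{i\pi\alpha}r_0\,(\xi_{r_0}-t)^2}{W_{r_0}(y)^\gamma}\right\}.
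\]
If $\alpha<1/2$, then $Q(t)>0$ for all $t$, so the discriminant is negative.

If $\alpha>1/2$, the integral is negative for all $t$. Since $\xi_{r_0}$ is not real, the argument of $(\xi_{r_0}-t)^2$ sweeps an open interval of length $2\pi$ as $t$ runs through $\R$. Hence some $t$ makes the second term negative as well. For this $t$ we have $Q(t)<0$. As the leading coefficient of $Q$ is positive, the discriminant is positive.

This proves the first assertion. Statements (i) and (ii) follow from it and from (\ref{ends}).
\end{proof}

\begin{rem}
Proposition \ref{shape} is specific to $\theta=\alpha$, where the Mellin transform (\ref{mellin}) has an elementary factor. Propositions \ref{main}, \ref{lamperti} and \ref{occ} hold for every $\theta>-\alpha$, but we do not classify the shapes of the densities in that generality.
\end{rem}

\end{document}
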